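\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf Second order Lax pairs of Schwarz equations in arbitrary dimensions: a sharp bound imposed by the spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second order Lax pairs with a spectral parameter for Schwarz (M\"obius invariant) models of any order in any number of variables. For a model with $N$ fields, for instance one equation containing $N-1$ integrations, it is proved that a pair which is regular at a plane wave and has a true spectral parameter involves at most $N+2$ independent directions. The bound is attained for every $N$, and the odd polynomial dispersion laws which occur in three or more directions are determined exactly. A single local equation allows at most three directions, even for general $2\times2$ pairs of self-dual Yang--Mills type. If its second order pair uses three, the dispersion law is of breaking soliton type. Regularity cannot be dropped: local Schwarz equations with singular pairs exist in every higher dimension.
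\end{abstract}

\section{Introduction}

A Lax pair leads to an inverse scattering transformation only when it contains a spectral parameter. Pairs without a parameter are much easier to find. Many soliton equations have a Schwarz form, that is, a form invariant under M\"obius transformations \cite{Weiss}, and Lou, Tang, Liu and Fukuyama \cite{LTLF} attached a second order Lax pair to every (1+1)-dimensional Schwarz equation and to some special higher dimensional ones. They left two problems open: to treat general models in higher dimensions, and to recover the spectral parameter.

In two variables, Sakovich \cite{Sak} gave a way to tell true pairs from fake ones, and Marvan \cite{Mar} gave obstructions to the insertion of a parameter which can be computed for a given equation and jet order. In more variables, a linear system without parameter is available from the invariant Painlev\'e analysis \cite{MC}. High dimensional Schwarz equations passing a Painlev\'e test were proposed in \cite{LZT}, and the Schwarz form of a (2+1)-dimensional Camassa--Holm equation was found in \cite{Iva}. Pairs with a parameter are known for the breaking soliton hierarchies \cite{CD,Bog} and for Ward's gauge field equations \cite{Ward}, but in these constructions new variables bring new fields or integrations. A proposed scalar (3+1)-dimensional breaking soliton model was recently shown to be the (2+1)-dimensional one in other coordinates \cite{Singh}. General restrictions on multidimensional integrability are known for dispersionless equations \cite{FKK,CK}. We know of no earlier bound relating the dimension to the number of fields for matrix Lax pairs of equations of arbitrary order.

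The question is therefore how many dimensions a Schwarz model can have if its second order Lax pair is to carry a spectral parameter. For pairs regular at a plane wave we show that the answer is exactly $N+2$, where $N$ is the number of fields. The model need not be evolutionary or polynomial, and no bound is put on its order or on the jet order of the pair.

Section 2 gives the pair without parameter in any dimension. The results on the parameter are stated in section 3 and proved in section 4. Section 5 contains examples, including those which attain the bound. Section 6 treats singular pairs and Lax operators of higher order, and section 7 is a summary.

\section{A second order Lax pair linked with a Schwarz form in any dimension}

We work over $\C$ with $n$ variables $\bx=(x,y_0,\dots,y_{n-2})$, where $y_0=t$. Put
\begin{equation}
v=-\tfrac12\{\phi;x\},\qquad u_j=\frac{\phi_{y_j}}{\phi_x},\qquad
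\D=-\tfrac12\partial_x^3+2v\partial_x+v_x ,
\end{equation}
where $\{\phi;x\}$ is the Schwarz derivative. Every derivative of $\phi$ is a function of $\phi,\phi_x,\phi_{xx}$ and of $v,u_j$ and their derivatives. The M\"obius group is transitive on the triples $(\phi,\phi_x,\phi_{xx})$ with $\phi_x\ne0$. Hence $v$ and the $u_j$ generate all the differential invariants.

A {\it Schwarz model with $N$ fields} is a system
\begin{equation}\label{F}
F=(F_1,\dots,F_N)^T=0
\end{equation}
for $\phi$ and $N-1$ M\"obius invariant fields $w_i$, where $F$ is a function of $v,u_j,w_i$ and finitely many of their derivatives. A single local equation has $N=1$. An integration $w=\int g\,{\rm d}x$, as allowed in \cite{LTLF}, adds one field and the equation $w_x-g=0$.

Differentiation shows that $\psi_1=\phi\phi_x^{-1/2}$ and $\psi_2=\phi_x^{-1/2}$ satisfy
\begin{equation}\label{free}
\psi_{xx}=v\psi,\qquad \psi_{y_j}=u_j\psi_x-\tfrac12u_{jx}\psi .
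\end{equation}
The compatibility conditions are
\begin{equation}\label{ident}
v_{y_j}=\D u_j,\qquad u_{iy_j}-u_{jy_i}=u_ju_{ix}-u_iu_{jx}.
\end{equation}
Conversely, when (\ref{ident}) holds, the ratio of two independent solutions of (\ref{free}) has the invariants $v,u_j$. So every Schwarz model is linked with (\ref{free}), which is essentially the linear system of \cite{MC}. Its $x$ and $t$ equations are the pair of \cite{LTLF}.

From now on we assume that (\ref{F}) has a {\it plane wave} solution
\begin{equation}
\phi=e^{\bar\kappa\cdot\bx},\qquad w_i=\bar w_i={\rm const},
\end{equation}
at which $F$ is analytic. Wave vectors are written $\kappa=(k,l)$, with $l=(l_0,\dots,l_{n-2})$ and $l_0=\omega$, and we require $\bar k\neq0$. All the invariants are constant on the plane wave, and $\bar v=\bar k^2/4$. Put $\phi=e^{\bar\kappa\cdot\bx+q_1}$ and $w_i=\bar w_i+q_{i+1}$. The part of $F$ linear in $q=(q_1,\dots,q_N)^T$ is $P(\nabla)q$, where $P(\kappa)$ is a polynomial matrix. We assume that the linearized system is determined:
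\begin{equation}
p(\kappa)=\det P(\kappa)\not\equiv0 .
\end{equation}
The dispersion relation is $p=0$. Repeated factors of $p$ are allowed.

\section{On spectral parameters}

A second order pair with a parameter $\lambda$ has the form
\begin{equation}\label{pair}
\psi_{xx}=V\psi,\qquad T\psi=U\psi_x-\tfrac12U_x\psi,\qquad T=\sum_j\tau_j(\lambda)\partial_{y_j},
\end{equation}
with the compatibility condition
\begin{equation}\label{comp}
TV+\tfrac12U_{xxx}-2VU_x-V_xU=0 .
\end{equation}
This includes the non-isospectral pairs of breaking soliton theory, since a constant $\lambda$ satisfies $T\lambda=0$. With $\Psi=(\psi,\psi_x)^T$, it is a special case of
\begin{equation}\label{mat}
X_i\Psi=A_i\Psi,\qquad X_i=e_i(\lambda)\cdot\nabla,\qquad i=1,2,
\end{equation}
where $e_i(\lambda)\in\C^n$ and the $A_i$ are traceless $2\times2$ matrices.

We call (\ref{mat}) {\it regular} if the following conditions hold for $\lambda$ in a small disc about $0$.
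\begin{itemize}
\item[(a)] The $e_i$ are analytic in $\lambda$. The $A_i$ are analytic, near the plane wave, in $\lambda$ and in finitely many of $v,u_j,w_i$ and their derivatives.
\item[(b)] The compatibility condition follows from the model:
\begin{equation}\label{zc}
X_1A_2-X_2A_1-[A_1,A_2]=\mathcal C(F),
\end{equation}
where $\mathcal C$ is a linear differential operator with coefficients as in (a).
\item[(c)] At $\lambda=0$ the pair consists of the $x$ and $t$ equations of (\ref{free}).
\end{itemize}

On the plane wave $A_1$ and $A_2$ are constant and commute. At $\lambda=0$ the eigenvalues of $A_1$ are $\pm\bar k/2$. After conjugation by a matrix depending analytically on $\lambda$ alone, we thus have $A_i=\frac12a_i(\lambda)\,{\rm diag}(1,-1)$ on the plane wave, with $a_1(0)=\bar k$ and $a_1\ne0$ in the disc. For $\epsilon=0,\pm1$ define
\begin{equation}
L_i^\epsilon(\kappa)=e_i\cdot\kappa-\epsilon a_i,\qquad
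\Pi^\epsilon_\lambda=\{\kappa:\ L_1^\epsilon=L_2^\epsilon=0\}.
\end{equation}
These are three distinct parallel affine subspaces of codimension two, which we call planes. The exponential eigenfunctions on the plane wave contain $e^{\kappa\cdot\bx/2}$ with $\kappa\in\Pi^\pm_\lambda$, and $\bar\kappa\in\Pi_0^+$.

We call the parameter {\it true} if the planes $\Pi^+_\lambda$ neither all pass through $\bar\kappa$ nor all lie in one hyperplane. A regular gauge transformation does not change the planes, so it cannot remove a true parameter. Each condition excludes a family of fake pairs. The first excludes $\lambda$-dependent combinations of the equations (\ref{free}), which exist for every model. The second excludes, for example, the pair with $V=v$, $T=\sum\lambda^j\partial_{y_j}$, $U=\sum\lambda^ju_j+\lambda g$ for the equation $\D g=0$, where $g$ is an arbitrary invariant.

Let $\Delta_\lambda$ be the span of $e_1(\lambda),e_2(\lambda)$, and let $W$ be the sum of all the $\Delta_\lambda$. The {\it dimension of the pair} is
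\begin{equation}
m=\dim W .
\end{equation}
The {\it spectral branch} $S$ is the Zariski closure of the union of the $\Pi^+_\lambda$.

For (\ref{pair}), let $z(\lambda)$ and $b(\lambda)$ be the values of $V$ and $U$ on the plane wave. Then
\begin{equation}\label{planes}
\Pi^+\cup\Pi^-=\{k^2=4z,\ \tau\cdot l=bk\},\qquad \Pi^0=\{k=0,\ \tau\cdot l=0\}.
\end{equation}
If $m\ge3$, a hyperplane containing all the $\Pi_\lambda^+$ must be $k={\rm const}$. In this case the parameter is true exactly when the energy $z$ depends on $\lambda$, which is the usual meaning.

\head{Theorem 1.} {\it Let a Schwarz model with $N$ fields have a regular pair (\ref{mat}) with a true parameter. Then $S$ is the zero set of a nonlinear irreducible factor of $p$, and this factor depends on exactly $m$ linear combinations of the components of $\kappa$. Moreover,
\begin{equation}
m\le 2N+1\ \ \mbox{in general},\qquad m\le N+2\ \ \mbox{for a second order pair (\ref{pair})}.
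\end{equation}
The second bound is attained for every $N$.}

\medskip
The dependence of $T$ on the parameter is restricted too. Divide the second equation of (\ref{pair}) by $\tau_0$, so that $\tau_0=1$.

\head{Theorem 2.} {\it Let (\ref{pair}) be regular, with a true parameter and $m\ge3$. The points $\gamma=(z,\tau,b)$ lie on an irreducible algebraic curve $\Gamma$. If $d$ is the number of zeros of $\tau\cdot l$ on $\Gamma$, then for generic $l$
\begin{equation}\label{deg}
d\le{\rm corank}\,P(0,l)\le N .
\end{equation}
If $N=1$, then $k$ divides $p$. In this case, after a linear change of the $y_j$, the operator $T$ is proportional to $\partial_t-4z\partial_{y_1}$ and the spectral branch is
\begin{equation}\label{cbs}
\omega=k^2l_1+k\,r(k^2)
\end{equation}
with a rational function $r$.}

\head{Theorem 3.} {\it Let $\Omega(k,l_1,\dots,l_{n-2})$ be an odd polynomial. Up to a linear change of the $y_j$, the law $\omega=\Omega$ is the spectral branch of some Schwarz model with $N$ fields and a regular pair (\ref{pair}), with a true parameter and $m\geq3$, if and only if
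\begin{equation}\label{law}
\Omega=\sum_{j\ge1}s_j(k^2)\,l_j+k\,r(k^2),\qquad 1\le\max_j\deg s_j\le N,
\end{equation}
for some polynomials $s_j$ and $r$.}

\section{Three-wave resonances and the proofs}

The proofs use only the linear and quadratic terms of (\ref{zc}). Testing integrability on resonant waves is the idea of Zakharov and Schulman \cite{ZS}. Here we compare different values of $\lambda$. We show that when several planes $\Pi^\epsilon_\lambda$ pass through one wave vector, each needs its own combination of the $N$ equations.

\subsection{The linear and quadratic terms}

Expand traceless matrices in $E_0={\rm diag}(1,-1)$ and the upper and lower matrix units $E_{\pm}$. Write $[E_\delta,E_{\delta'}]=h_{\delta\delta'}E_{\delta+\delta'}$, so that $h_{+-}=1$ and $h_{+0}=-2$.

Let the row $\alpha_i^\epsilon(\kappa)$ be the symbol of the linear part of the component $A_i^\epsilon$. Let the row $c^\epsilon(\kappa)$ be the symbol of $\mathcal C^\epsilon$ with its coefficients evaluated on the plane wave. The linear part of (\ref{zc}) reads
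\begin{equation}\label{L}
L_1^\epsilon\alpha_2^\epsilon-L_2^\epsilon\alpha_1^\epsilon=c^\epsilon P .
\end{equation}
In particular, $c^\epsilon P=0$ on $\Pi^\epsilon$.

Next put $q=\xi e^{\kappa\cdot\bx}+\xi'e^{\kappa'\cdot\bx}$. The terms of $F_s$ and $A_i^\epsilon$ bilinear in $\xi,\xi'$ have coefficients $\xi^TB_s\xi'$ and $\xi^TQ_i^\epsilon\xi'$, where $B_s$ and $Q_i^\epsilon$ are $N\times N$ matrices polynomial in $\kappa,\kappa'$. With the notation $\alpha\wedge\alpha'=\alpha_1^T\alpha_2'-\alpha_2^T\alpha_1'$, the bilinear part of (\ref{zc}) is
\begin{align}\label{Q}
&L_1^\epsilon(\kappa+\kappa')Q_2^\epsilon-L_2^\epsilon(\kappa+\kappa')Q_1^\epsilon
-\sum_{\delta+\delta'=\epsilon}h_{\delta\delta'}\,\alpha^\delta(\kappa)\wedge\alpha^{\delta'}(\kappa')\nonumber\\
&\qquad=\sum_sc^\epsilon_s(\kappa+\kappa')B_s+P(\kappa)^TR_1^\epsilon+R_2^\epsilon P(\kappa').
\end{align}
The polynomial matrices $R_i^\epsilon$ come from the linear terms in the coefficients of $\mathcal C$. All these polynomials have bounded degree and are analytic in $\lambda$.

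\head{Lemma 1.} {\it If the parameter is true, then for all but countably many $\lambda$ neither $c^+|_{\Pi^+_\lambda}$ nor $c^-|_{\Pi^-_\lambda}$ is identically zero.}

\head{Proof.} Suppose this fails for $c^+$. By analyticity $c^+$ vanishes on $\Pi^+_\lambda$ for all $\lambda$. Write $L_i=L_i^+$ and use $L_1,L_2,l_1,\dots,l_{n-2}$ as coordinates. Then $c^+=L_1\rho_2-L_2\rho_1$, and (\ref{L}) gives
\begin{equation}\label{triv}
\alpha_i^+=\rho_iP+L_i\sigma_\lambda ,
\end{equation}
where the polynomial rows $\rho_i$ and $\sigma_\lambda$ are analytic in $\lambda$.

Let $\be=(1,0,\dots,0)^T$. The perturbations $q=e^{\pm\bar\kappa\cdot\bx}\be$ are the infinitesimal M\"obius transformations $\delta\phi=\phi^2$ and $\delta\phi=1$. They change no invariant, so
\begin{equation}\label{mob}
P(\pm\bar\kappa)\be=0,\qquad \alpha_i^\epsilon(\pm\bar\kappa)\be=0 .
\end{equation}
Hence $L_i(\bar\kappa)\,\sigma_\lambda(\bar\kappa)\be=0$. Since $\bar\kappa\notin\Pi^+_\lambda$ for generic $\lambda$, we obtain $\sigma_\lambda(\bar\kappa)\be=0$ for all $\lambda$, including $\lambda=0$.

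At $\lambda=0$ we have $A_i=(X_i\Phi)\Phi^{-1}$, where $\Phi$ is the Wronski matrix of $\psi_1,\psi_2$. Put $\zeta=q_1/\bar k$. As in (\ref{free}), the variation $\delta\phi=\zeta\phi_x$ gives $\delta\psi=\zeta\psi_x-\frac12\zeta_x\psi$. Thus $\delta\Phi=G\Phi$, where the traceless matrix $G$ is linear in $\zeta,\zeta_x,\zeta_{xx}$ with constant coefficients and has $\zeta$ as an entry in the original basis. Its symbol $g$ therefore satisfies $g(\bar\kappa)\be\ne0$. From $\delta A_i=X_iG-[A_i,G]$ we get $\alpha_i^\epsilon=L_i^\epsilon g^\epsilon$. As $L_1^\epsilon(\bar\kappa)=(1-\epsilon)\bar k$, (\ref{mob}) forces $g^0(\bar\kappa)\be=g^-(\bar\kappa)\be=0$. So $g^+(\bar\kappa)\be\neq0$.

Comparison with (\ref{triv}) at $\lambda=0$ gives $L_i(g^+-\sigma_0)=\rho_iP$. Since $p\not\equiv0$, this implies $L_1\rho_2=L_2\rho_1$. Hence $\rho_i=L_i\rho$ with $\rho$ polynomial, and $g^+=\sigma_0+\rho P$. Then $g^+(\bar\kappa)\be=0$, a contradiction. For $c^-$ use $-\bar\kappa$. $\Box$

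\subsection{Counting the equations}

By a {\it set of data} we mean any solution $e_i,a_i,\alpha_i^\epsilon,c^\epsilon,Q_i^\epsilon,R_i^\epsilon$ of (\ref{L}) and (\ref{Q}) for the given $P$ and $B_s$, with $e_1,e_2$ independent and $a_1\ne0$. Each value of $\lambda$ provides one.

\head{Lemma 2.} {\it Take $J$ sets of data, labelled by $j$, such that each $\Pi_j^+$ differs from all the planes of the other sets. Let a point $\kappa_*$ lie on $\Pi_j^{\epsilon_j}$ for every $j$, where $\epsilon_j\in\{0,1\}$. Suppose that for every $j$
\begin{itemize}
\item[(i)] $c_j^\delta$ is not identically zero on $\Pi_j^\delta$, for $\delta=1$ and for $\delta=\epsilon_j-1$;
\item[(ii)] $p(\kappa)$ and $p(\kappa_*-\kappa)$ have no common factor which vanishes on $\Pi^+_j$.
\end{itemize}
Then the rows $c_j^{\epsilon_j}(\kappa_*)$ are linearly independent, and ${\rm corank}\,P(\kappa_*)\ge J$.}

\head{Proof.} Put $\kappa'=\kappa_*-\kappa$, $P=P(\kappa)$ and $P'=P(\kappa')$. Let $\mathcal I$ be the module of all matrices $P^TY+Y'P'$ with $Y,Y'$ polynomial in $\kappa$. Since $L_i^{\epsilon_j}(\kappa_*)=0$ for the $j$th set, (\ref{Q}) gives
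\begin{equation}\label{res}
\sum_sc_{j,s}^{\epsilon_j}(\kappa_*)B_s+\sum_{\delta+\delta'=\epsilon_j}h_{\delta\delta'}\,\alpha_j^\delta(\kappa)\wedge\alpha_j^{\delta'}(\kappa')\in\mathcal I .
\end{equation}

Consider one term $\alpha\wedge\alpha'$ of the second sum, and write $L_i=L_i^\delta(\kappa)$, $c=c^\delta(\kappa)$, $c'=c^{\delta'}(\kappa')$. We have $L_i^{\delta'}(\kappa')=-L_i$, so (\ref{L}) becomes
\[
L_1\alpha_2-L_2\alpha_1=cP,\qquad L_1\alpha_2'-L_2\alpha_1'=-c'P' .
\]
These two relations give
\begin{equation}\label{soc}
L_i\;\alpha\wedge\alpha'=-P^Tc^T\alpha_i'-\alpha_i^Tc'P'\in\mathcal I,\qquad i=1,2 .
\end{equation}

Fix $j$. Let $\mathcal O$ be the ring of rational functions whose denominators do not vanish identically on $\Pi_j^+$. Every term $\alpha\wedge\alpha'$ of every set, except the term with this $j$ and $\delta=1$, belongs to a plane $\{L_1=L_2=0\}$ different from $\Pi^+_j$. For such a term one of the $L_i$ is invertible in $\mathcal O$, so the term lies in $\mathcal{OI}$ by (\ref{soc}).

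We claim that the remaining term does not lie in $\mathcal{OI}$. Suppose that $\alpha\wedge\alpha'=P^TY+Y'P'$ with $Y,Y'$ over $\mathcal O$. By (\ref{soc}) we can define
\[
Z_i=(L_iY+c^T\alpha_i')\,(P')^{-1}=-(P^T)^{-1}(L_iY'+\alpha_i^Tc').
\]
Write an entry of $Z_i$ in lowest terms. An irreducible factor of its denominator which vanishes on $\Pi_j^+$ must divide both $\det P'$ and $\det P$. By (ii) there is none, so $Z_i$ has entries in $\mathcal O$. The first expression for $Z_i$ gives
\[
L_1Z_2-L_2Z_1=c^T(L_1\alpha_2'-L_2\alpha_1')(P')^{-1}=-c^Tc' .
\]
Hence the matrix $c^Tc'$ vanishes on $\Pi_j^+$, and so does one of the rows $c,c'$. When $\kappa$ runs over $\Pi_j^+$, the point $\kappa'$ runs over $\Pi_j^{\epsilon_j-1}$. This contradicts (i) and proves the claim.

Now let $\sum_j\theta_jc_j^{\epsilon_j}(\kappa_*)=0$. Multiply (\ref{res}) by $\theta_j$ and sum over $j$. The $B_s$ cancel. Reducing modulo $\mathcal{OI}$ for each $j$ in turn gives $\theta_j=0$, because $h_{+-}$ and $h_{+0}$ are nonzero. Finally, all the rows annihilate $P(\kappa_*)$ by (\ref{L}). $\Box$

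\medskip
The claim in this proof is a matrix version of Wiebe's description of the socle of a complete intersection by a determinant \cite{Wiebe}.

\subsection{Proof of Theorem 1}

By Lemma 1 and (\ref{L}), $p$ vanishes on every $\Pi_\lambda^\pm$, and so on $S$ and $-S$. The variety $S$ is irreducible, being the closure of an analytic image of a connected manifold. It lies in no hyperplane, so it is larger than one plane $\Pi^+_\lambda$. Thus it is a nonlinear component of $p=0$.

Let $W^\perp=\{\kappa:\ e\cdot\kappa=0\mbox{ for all }e\in W\}$. Then
\begin{equation}\label{stab}
S+\eta=S\quad\Longleftrightarrow\quad\eta\in W^\perp .
\end{equation}
Indeed, translations in $W^\perp$ preserve every plane. Conversely, if $S+\eta=S$, then $S$ is preserved by all integer multiples of $\eta$, and hence by all complex multiples. If $\eta\notin W^\perp$, then $\Pi^+_\lambda+\C\eta$ is a hyperplane in $S$ for some $\lambda$, which is impossible. This proves the first assertion.

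For the bounds we may assume $m\geq3$, so that $\Delta_\lambda$ is not constant. Any component of $p=0$ other than $S$ contains $\Pi^+_\lambda$ for only countably many $\lambda$, and likewise for $-S$ and $\Pi^-_\lambda$. Discard these values and the exceptional values of Lemma 1. For $\epsilon_j=0$, condition (i) then holds, and (ii) can fail only if $S=\kappa_*-(-S)$. By (\ref{stab}),
\begin{equation}\label{ok}
\mbox{(i) and (ii) hold for $\epsilon_j=0$ whenever $\kappa_*\notin W^\perp$.}
\end{equation}

Lemma 2 with $J=1$ now shows that $c^0$ is not identically zero on $\Pi^0_\lambda$ and that $p$ vanishes there. So the closure $S^0$ of the union of the $\Pi^0_\lambda$ is a cone and an irreducible component of $p=0$. Discard also the countably many $\lambda$ for which $\Pi^0_\lambda$ lies in another component.

Choose $N+1$ of the remaining values with distinct $\Delta_1,\dots,\Delta_{N+1}$. If $\sum\Delta_j\ne W$, there is a point $\kappa_*\notin W^\perp$ on all the $\Pi_j^0$. Lemma 2 then gives $N+1$ independent rows of length $N$, which is absurd. Therefore
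\begin{equation}
W=\Delta_1+\dots+\Delta_{N+1}.
\end{equation}
For (\ref{pair}) all the $\Delta_j$ contain the $x$ direction, so $m\le N+2$.

In general $m\le2N+2$, and in the case of equality the sum is direct. There is then a point on $\Pi_1^+$ and all $\Pi^0_j$ with $j\ne1$, and a point on $\Pi_2^+$ and all $\Pi^0_j$ with $j\ne2$. Since $a_1\neq0$, neither these points nor their difference lie in $W^\perp$. For $\epsilon_j=1$, condition (i) holds, and (ii) fails only if $S=\kappa_*-S^0$. By (\ref{stab}) this cannot happen at both points. At one of them Lemma 2 again gives $N+1$ independent rows. Hence $m\le2N+1$. Sharpness of $m\le N+2$ is shown in Example 1. $\Box$

\subsection{Proof of Theorem 2}

Let $\Gamma$ be the Zariski closure of the arc $\gamma(\lambda)$ in the region $z\ne0$. It is irreducible. Define the planes of any $\gamma\in\Gamma$ by (\ref{planes}). Different points have different planes $\Pi^\pm$. The inclusion $\Pi^+\cup\Pi^-\subset S\cup(-S)$ is an algebraic condition on $\gamma$, so it holds on all of $\Gamma$. Since $S$ is not a hyperplane, a section $k={\rm const}$ of $S\cup(-S)$ contains finitely many planes. Thus the non-constant function $z$ has finite fibres on $\Gamma$, and $\Gamma$ is a curve.

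The zeros of $\tau\cdot l$ may lie outside the arc, where no Lax pair is given. However, Lemma 2 needs only sets of data. With the degrees bounded as for the given pair, (\ref{L}) and (\ref{Q}) are finitely many polynomial equations for $a_1,\tau,b$ and the coefficients of $\alpha,c,Q,R$. The conclusion of Lemma 1 is a Zariski open condition on the same unknowns. By Chevalley's theorem, the image of a constructible set under a polynomial map is constructible \cite[Theorem 3.16]{Harris}. So the points of $\Gamma$ which carry data satisfying the conclusion of Lemma 1 form a constructible set. This set is infinite, and hence its complement is finite. Interchanging the components of $\Psi$ reverses the signs of $a_1,a_2$, so either root $a_1=\pm2\sqrt z$ may be used.

A plane lying in two components of $p=0$ is a component of their intersection, so there are finitely many such planes. Discard the finitely many points of $\Gamma$ which have such a plane or carry no suitable data. At any other point, the components through $\Pi^+$ and $\Pi^-=-\Pi^+$ are $S$ and $-S$ in some order. Therefore (\ref{ok}) remains valid, and $c^0$ is not identically zero on $\Pi^0$.

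For generic $l$ the $d$ zeros of $\tau\cdot l$ avoid the discarded points, and $\kappa_*=(0,l)\notin W^\perp$. This $\kappa_*$ lies on the $d$ corresponding planes $\Pi^0$. Lemma 2 gives (\ref{deg}).

Let $N=1$. Then $m=3$, and a linear change of the $y_j$ gives $\tau=(1,\nu,0,\dots,0)$ with $\nu$ non-constant. By (\ref{deg}), $d=1$ and $k$ divides $p$. So $\nu$ takes a generic value once on $\Gamma$, and $z,b$ are rational functions of $\nu$.

Suppose that $z(\nu)$ has degree at least two. Choose two retained points with the same $z$ and different $\nu$, and use the same root $a_1$ at both. Their planes
\[
k=a_1,\qquad \omega+\nu l_1=ba_1
\]
have a common point $\kappa_*$. Apply Lemma 2 with $\epsilon_1=\epsilon_2=1$. Condition (i) has been checked. Condition (ii) holds because the only component through $\Pi^0$ is the hyperplane $k=0$, while the component through $\Pi^+$ is not a hyperplane. We obtain $2\le N$, a contradiction.

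Hence $\nu$ is a fractional linear function of $z$. So $T$ is proportional to $T'-4zT''$ with independent constant vector fields $T',T''$. Taking them as $\partial_t,\partial_{y_1}$ turns (\ref{planes}) into (\ref{cbs}). $\Box$

\subsection{Necessity in Theorem 3}

Let $S$ be the graph $\omega=\Omega$. Each section $k=a_1(\lambda)$ is irreducible and contains $\Pi_\lambda^+$, so it equals $\Pi_\lambda^+$. Thus $\Omega$ has degree at most one in $l_1,\dots,l_{n-2}$ for infinitely many $k$, and hence for all $k$. Being odd, it has the form in (\ref{law}). Since $S=-S$, a point of $\Gamma$ is determined by $z$, and $\tau\cdot l$ is proportional to $\omega-\sum s_j(4z)l_j$. Therefore $d=\max\deg s_j$. This is positive because $m\ge3$, and at most $N$ by (\ref{deg}). Sufficiency is shown in Example 1. $\Box$

\section{Special examples}

Throughout this section $\mu=k^2/4-\bar v$. In terms of $\zeta=q_1/\bar k$, the linearized invariants have the symbols
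\begin{equation}\label{lin}
\delta v=-2k\mu\zeta,\qquad \delta u_j=(l_j-\bar u_jk)\zeta .
\end{equation}

\head{Example 1.} Models attaining the bounds.

These are Schwarz forms of the flows of Calogero and Degasperis \cite{CD}. Take constant vector fields $T_0=\partial_t,T_1,\dots,T_N$ in the variables $y_j$, a number $\bar v\ne0$, and a polynomial $b=\sum_{j=0}^Mb_j\lambda^j$ with $M\ge N$, whose leading coefficients may vanish. Put
\begin{equation}\label{ex}
V=v+\lambda,\qquad T=\sum_{j=0}^N\lambda^jT_j,\qquad U=\sum_{j=0}^M\lambda^jU_j .
\end{equation}
Here $U_0=u_0$, and $U_j=w_j$ for $0<j<N$. The other $U_j$ are defined by $U_M=b_M$ and the Lenard relations $\D U_j+2U_{j-1,x}=0$ for $N<j\le M$. These relations can be solved in differential polynomials of $v$ \cite{GD}, and we choose the integration constants so that $U_j=b_j$ at $v=\bar v$.

By (\ref{ident}), the left side of (\ref{comp}) equals $\sum_{j=1}^N\lambda^jF_j$, where
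\begin{equation}\label{chain}
F_j=T_jv-\D U_j-2U_{j-1,x},\qquad j=1,\dots,N .
\end{equation}
The equations $F_N=\dots=F_2=0$ define $w_{N-1},\dots,w_1$ by $N-1$ integrations, and $F_1=0$ is the Schwarz equation. There is a plane wave with $v=\bar v$, $u_0=b_0$ and $w_j=b_j$.

The linearization of $\sum\lambda^jF_j$ is $(\tau\cdot l-bk)\,\delta v+2k(\mu-\lambda)\,\delta U$. Putting $\lambda=\mu$, we see that the linearization of $\sum\mu^{j-1}F_j$ contains $\zeta$ only. The equations $F_2,\dots,F_N$ are triangular in the $w_j$, with diagonal entries $-2k$. Hence
\begin{equation}
p=\bar k^{-1}(-2k)^N\big(\tau(\mu)\cdot l-b(\mu)k\big)\not\equiv0 .
\end{equation}
The pair is regular, and $z=\bar v+\lambda$.

With $T_j=\partial_{y_j}$ we get $m=N+2$, which completes Theorem 1. Given (\ref{law}), take $T=\partial_t-\sum s_j(4z)\partial_{y_j}$ and $b=r(4z)$, and use $T|_{\lambda=0}$ as the new $\partial_t$. This completes Theorem 3. For $N=1$, $T_1=4\partial_y$ and $b=0$ the model is $u_{0x}=2v_y$, the breaking soliton equation in Example 7 of \cite{LTLF}.

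\head{Example 2.} Local evolution equations.

Let $u_0=G$, where $G$ depends on $v$, the $u_j$ with $j\geq1$, and their spatial derivatives. The (3+1)-dimensional Schwarzian KdV equation of \cite{LZT} is of this kind. Here $p$ is proportional to $\omega-\Omega(k,l_1,\dots,l_{n-2})$ and is irreducible. If a regular pair with a true parameter had $m\ge3$, then $S$ would coincide with the cone $S^0$. Then $p$ would be homogeneous, and therefore linear, contrary to Theorem 1. Thus $m=2$. So an equation of this class, of any order, has no regular pair (\ref{mat}) with a true parameter if its dispersion law contains any of $l_1,\dots,l_{n-2}$.

\head{Example 3.} The (2+1)-dimensional fifth order equation.

Example 8 of \cite{LTLF} has the form
\begin{equation}\label{fifth}
u_0+2\beta_1v_{xy}+2\beta_2v_{xx}-f(v,w)=0,\qquad w_x-v_y=0,
\end{equation}
with a quadratic $f$. We allow any analytic $f$. By (\ref{lin}), the linearization in $(\zeta,\delta w)$ has the matrix
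\[
\begin{pmatrix}\omega-\bar u_0k-2k\mu(2\beta_1kl_1+2\beta_2k^2-f_v)&-f_w\\ 2k\mu l_1&k\end{pmatrix}.
\]
Its determinant is
\[
k\left[\omega-2\mu(2\beta_1k^2-f_w)\,l_1-k\big(\bar u_0+2\mu(2\beta_2k^2-f_v)\big)\right].
\]
A spectral branch must be the zero set of the bracket. If $\beta_1\ne0$, the coefficient of $l_1$ has degree two in $k^2$, so $m=3$ and $d=2$. But the matrix has corank one at $k=0$, contrary to (\ref{deg}). Hence for $\beta_1\ne0$ no choice of $\beta_2$ and $f$ gives (\ref{fifth}) a regular second order pair with a true parameter.

\section{Special extensions}

\subsection{Singular pairs in every dimension}

If the pair may be singular on plane waves, all the integrations in Example 1 can be removed by a Wronskian elimination. Take $N\ge2$, $T_j=\partial_{y_j}$ and $b=0$. Solving $F_N=\dots=F_2=0$ successively for the $x$ derivatives of $w=(w_1,\dots,w_{N-1})^T$ gives an equivalent system
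\[
w_x=Hw+f,
\]
where $H$ and $f$ are differential polynomials in $v$. Modulo this system, $F_1=0$ becomes a linear relation $r_0w=f_0$ with a row $r_0$. Define
\[
r_{i+1}=r_{i,x}+r_iH,\qquad f_{i+1}=f_{i,x}-r_if .
\]

The homogeneous system $w_x=Hw$ is the Lenard chain. It has a triangular fundamental matrix $K$ of differential polynomials, and the entries of $r_0K$ are KdV flows of orders $1,3,\dots,2N-3$. They are linearly independent over $\C$, so their Wronskian is nonzero. Since $r_iK=\partial_x^i(r_0K)$, the rows $r_0,\dots,r_{N-2}$ are independent. The equations $r_iw=f_i$, $0\le i\le N-2$, therefore define $w$ as a rational function of the invariants of $\phi$. For this $w$,
\[
r_i(w_x-Hw-f)=f_{i+1}-r_{i+1}w,\qquad 0\le i\le N-2 .
\]
So, where the Wronskian does not vanish, the model (\ref{chain}) is equivalent to the single local Schwarz equation
\begin{equation}
r_{N-1}w=f_{N-1}
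\end{equation}
in $N+2$ variables. It has the pair (\ref{ex}), with $V=v+\lambda$ and local rational coefficients. For $N=2$ the equation is
\begin{equation}
2w_x=v_{y_2},\qquad w=\frac{v_{y_1}-2u_{0x}+\frac14v_{xxy_2}-vv_{y_2}}{v_x},
\end{equation}
and $U=u_0+\lambda w$. The denominator vanishes on all plane waves. Thus regularity cannot be dropped from Theorem 1.

\subsection{Lax operators of higher order}

Larger matrices do not give more room. Let the $A_i$ in (\ref{mat}) be traceless matrices of size $r$, satisfying (a) and (b), with $e_1,e_2$ independent. Suppose that on the plane wave $A_i={\rm diag}(a_i^1,\dots,a_i^r)$ and that the vectors $(a_1^s-a_1^{s'},\,a_2^s-a_2^{s'})$, $s\ne s'$, are pairwise distinct. Each off-diagonal entry then has its own plane $\Pi^{ss'}=\{e_i\cdot\kappa=a_i^s-a_i^{s'}\}$ and its own row $c^{ss'}$.

Join $s$ and $s'$ by an edge if, for generic $\lambda$, neither $c^{ss'}$ nor $c^{s's}$ vanishes identically on its plane, and the $\Pi_\lambda^{ss'}$ do not all lie in one hyperplane. For $r=2$ these are the properties supplied by a true parameter.

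\head{Theorem 4.} {\it If this graph is connected and $m\ge3$, then $N\ge r-1$. If also $X_1=\partial_x$, then}
\begin{equation}
N\ge(r-1)(m-2).
\end{equation}

\head{Proof.} Take $J=1$ in the first case and $J=m-2$ in the second. Choose $J$ generic values of $\lambda$ with distinct $\Delta_j$. Their sum is smaller than $W$, so the $\Pi_j^0$ have a common point $\kappa_*\notin W^\perp$.

The diagonal part of $\mathcal C$ gives linear maps $c_j^0(\kappa_*)$ from $\C^N$ to the space $\mathfrak h$ of traceless diagonal matrices. Relation (\ref{res}) holds with its second sum replaced by
\[
\sum_{s\ne s'}(E_{ss}-E_{s's'})\,\alpha_j^{ss'}(\kappa)\wedge\alpha_j^{s's}(\kappa'),
\]
where the $E_{ss}$ are matrix units. For every edge, the proofs of (\ref{stab}) and (\ref{ok}) apply to the closure of the union of the $\Pi^{ss'}_\lambda$.

Suppose that $\sum_j\theta_j\circ c_j^0(\kappa_*)=0$ for linear forms $\theta_j$ on $\mathfrak h$. The argument of Lemma 2, with $\mathcal O$ taken at $\Pi_j^{ss'}$, gives $\theta_j(E_{ss}-E_{s's'})=0$ for every edge. These differences span $\mathfrak h$ because the graph is connected. Hence all $\theta_j=0$. The map $\C^N\to\mathfrak h^J$ is therefore onto, and $N\ge(r-1)J$. $\Box$

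\medskip
For a single local equation and $m\ge3$, a pair of this kind must therefore have $r=2$. M\"obius invariance is not used in this proof, so Theorem 4 holds for any autonomous analytic system with $p\not\equiv0$ at a constant solution.

\section{Summary and discussions}

The second order linear problem of \cite{LTLF} exists for Schwarz models in every dimension, but the spectral parameter limits the dimension. For a model with $N$ fields, a regular second order pair with a true parameter uses at most $N+2$ directions, and this number is reached. In other words, each direction beyond the third costs one more field or integration. For a single local equation, the only multidimensional spectral branch of such a pair is the breaking soliton law (\ref{cbs}). Single local equations in higher dimensions do exist, but their pairs are singular on plane waves.

The theorems concern matrix pairs whose derivative parts have constant coefficients. They do not cover pairs of Kadomtsev--Petviashvili type or dispersionless pairs built from field dependent vector fields. They determine the dimension and restrict the spectral branch, but do not list all the nonlinear terms compatible with it. We have not decided which non-polynomial functions $r$ occur in (\ref{cbs}), or whether the bound $2N+1$ for general pairs (\ref{mat}) can be lowered to $N+2$ when $N\ge2$.

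\end{document}
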